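\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{A short way from $K$-spaces to the stability of affinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabello S\'anchez, Castillo and Papini characterized the Banach
$K$-spaces by the stability of affinity, and of Jensen's equation, on
the unit ball. We give a short, self-contained proof, with smaller
constants.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about approximately affine functions on Banach spaces, all
of which are real. A function $f:D\to\R$ on a convex set is
\emph{$\e$-affine} when
$$
|f(tx+(1-t)y)-tf(x)-(1-t)f(y)|\leq\e\qquad(x,y\in D,\ 0\leq t\leq1),
$$
and \emph{$\e$-Jensen} when this is required only for $t=1/2$. Taking
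$\e=0$ gives the affine and the Jensen functions. We say that affinity is
\emph{stable} on $D$ if, for every $\e$, each $\e$-affine function is the
sum of an affine function and a bounded one. Let $A_D\in[0,\infty]$ be
the infimum of those $A$ for which the bounded summand can always be
taken of modulus at most $A\e$. Stability of Jensen's equation and the
constant $J_D$ are defined likewise.

The main theorem of Cabello S\'anchez, Castillo and Papini
\cite[Theorem~1 and Proposition~4]{ccp} says that a Banach space $X$ is a
$K$-space exactly when affinity is stable on its closed unit ball $B_X$,
and that $A_D$ is then finite for every bounded convex $D\subset X$ with
nonempty interior. Their proof applies a theorem of Laczkovich
\cite{lacz} on each line through the origin, corrects and glues the
approximants, and shows that the resulting map is approximately affine
and then quasi-linear. The converse rests on a theorem about convex
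approximants \cite{cabe} and on a regularity lemma for midconvex
functions, and the uniform constant is taken from Kalton \cite{kalt}.
Their Jensen version \cite[Theorem~2]{ccp} needs a second theorem of
Laczkovich and the singular case of the stability of additive maps
\cite{sing}. None of these results is used below. We need only Hamel
bases and the open mapping theorem, and the characterization by affinity
needs neither.

The note is arranged as follows. Sections~1 and~2 prove the main theorem.
In Section~1 the characterization is read off from one inequality. The
homogeneous map used there is not new. It occurs in Brudnyi and Kalton
\cite[Proposition~2.2]{bk}, in a result on continuous functions in finite
dimensions which they attribute essentially to Konyagin. Section~1 is a
shortening of their computation: if one passes to the odd part first, the
same inequality gives both the quasi-linearity of the map and its
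closeness to the original function. Section~2 obtains the uniform
constant directly, on any convex set, from a remark on three collinear
points.

Section~3 deduces the Jensen version from the affine one by subtracting an
additive function. The conclusions of Sections~2 and~3 for arbitrary
convex sets are due to Laczkovich and Paulin \cite{lp}, who reach the
finiteness of the constants through a reduction to balls of Banach spaces.
No such reduction is needed here. (We know \cite{lp} only from its
abstract and from \cite{cc}, so individual steps may overlap with theirs.)

Section~4 is an independent complement. It shows that convexity is unstable
on every infinite dimensional convex set, which contains
\cite[Proposition~2]{ccp} and answers \cite[Question~1]{ccp}.

\section{Affinity on the ball: one inequality}

A map $F:X\to\R$ is \emph{quasi-linear} if $F(tx)=tF(x)$ for all real $t$
and, for some $Q$,
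$$
|F(x+y)-F(x)-F(y)|\leq Q(\|x\|+\|y\|)\qquad(x,y\in X).
$$
The least such $Q$ is written $Q(F)$. As in \cite{ccp}, we call $X$ a
\emph{$K$-space} if each quasi-linear $F$ admits a linear $\ell:X\to\R$,
possibly discontinuous, with $F-\ell$ bounded on $B_X$. Let
$\kappa_X\in[0,\infty]$ be the infimum of those $\kappa$ for which the
bound can always be taken to be $\kappa Q(F)$.

\begin{theorem}\label{main}
Affinity is stable on $B_X$ if and only if $X$ is a $K$-space. Moreover,
$$
\kappa_X\leq A_{B_X}\leq 2\kappa_X+2.
$$
\end{theorem}

\begin{proof}
Let $f$ be $\e$-affine on $B_X$. Its odd part
$g(x)=\frac12(f(x)-f(-x))$ is $\e$-affine too, and $|f-f(0)-g|\leq\e$
because $0$ is the midpoint of $x$ and $-x$. As $g$ is odd, the rule
$$
F(tu)=tg(u)\qquad(\|u\|=1,\ t\in\R)
$$
defines a homogeneous map on $X$. When $\|x\|+\|y\|=1$, the sum $x+y$ is a
convex combination of two unit vectors with weights $\|x\|$ and $\|y\|$.
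Hence
\begin{equation}\label{key}
|g(x+y)-F(x)-F(y)|\leq\e\qquad(\|x\|+\|y\|=1).
\end{equation}
The choice $x=\frac{t+1}2u$, $y=\frac{t-1}2u$, with $\|u\|=1$ and
$|t|\leq1$, shows that $|g-F|\leq\e$ on $B_X$. Putting this back into
\eqref{key} and scaling, we get
\begin{equation}\label{out}
Q(F)\leq2\e,\qquad |f-f(0)-F|\leq2\e\ \text{ on }B_X.
\end{equation}
If $X$ is a $K$-space, there is a linear $\ell$ with $|F-\ell|\leq M$ on
$B_X$ for some $M$, and then $|f-f(0)-\ell|\leq M+2\e$. This gives
stability and the upper estimate.

Conversely, a quasi-linear $F$ is $Q(F)$-affine on $B_X$, as one sees by
applying the definition to $tx$ and $(1-t)y$. Suppose that $|F-a|\leq M$ on
$B_X$ with $a$ affine. By \eqref{out} with $\e=0$ we have $a=a(0)+\ell$
with $\ell$ linear. Taking odd parts gives $|F-\ell|\leq M$ on $B_X$. This
proves the other implication and the lower estimate.
\end{proof}

\section{The uniform constant}

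Here and in the following sections we translate $D$ so that $0\in D$, and
we fix a Hamel basis $H\subset D$ of the real linear span of $D$.

Using the open mapping theorem to get a uniform constant is a familiar
device; compare \cite[Proposition~3.3]{kalt} and \cite[Section~5]{ccp}.
The point is to show that the relevant space is complete.

\begin{theorem}\label{unif}
If affinity is stable on a convex set $D$, then $A_D<\infty$.
\end{theorem}

\begin{proof}
Let $e(f)$ be the least $\e$ for which $f$ is $\e$-affine. Let $V$ be the
space of functions on $D$ that vanish on $H\cup\{0\}$ and have
$e(f)<\infty$. Call $x\in D$ \emph{controlled} if there is $C_x$ such that
$|f(x)|\leq C_xe(f)$ for all $f\in V$.

Among three distinct collinear points of $D$, one is a proper convex
combination of the others. So if two of them are controlled, the third is
too. It follows first that every point of a simplex $S$ with vertices
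$0,b_1,\dots,b_n$, where $b_i\in H$, is controlled. Each nonzero $x\in D$
lies in the span of such an $S$, hence on a line meeting $S$ in more than
one point. Thus all points are controlled, and $e$ is a norm on $V$. It is
complete, since a Cauchy sequence $(f_n)$ has a pointwise limit $f$, and
$e(f-f_n)\leq\liminf_m e(f_m-f_n)$.

Write $Pf$ for the function of the form constant plus linear that agrees
with $f$ on $H\cup\{0\}$, and put $Tf=f-Pf$. Then $T$ annihilates the
affine functions, because $e$ is a norm on $V$, and it fixes $V$ pointwise.
Stability therefore implies that $T:\ell_\infty(D)\to V$ is onto. Since
$e(Th)\leq2\|h\|_\infty$, the open mapping theorem gives a constant $A$
such that, for every $\e$-affine $f$, we have $Tf=Th$ for some $h$ with
$\|h\|_\infty\leq A\e$. Then $f-h=P(f-h)$ is affine.
\end{proof}

The next statement completes the proof of the main theorem.

\begin{corollary}\label{body}
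If $X$ is a $K$-space, then $\kappa_X<\infty$. If $D$ is convex and
$rB_X\subset D\subset RB_X$ with $0<r\leq R$, then
$A_D\leq(2\kappa_X+3)R/r$.
\end{corollary}

\begin{proof}
Theorems~\ref{main} and~\ref{unif} give $\kappa_X\leq A_{B_X}<\infty$. Let
$\kappa>\kappa_X$ and let $f$ be $\e$-affine on $D$. By \eqref{out},
applied to $x\mapsto f(rx)$, there is a linear $\ell$ such that
$h=f-f(0)-\ell$ has modulus at most $(2\kappa+2)\e$ on $rB_X$. For
$x\in D$ and $t=r/R$ we have $|h(tx)-th(x)|\leq\e$, because $h(0)=0$. So
$t|h(x)|\leq(2\kappa+3)\e$.
\end{proof}

\section{From affinity to Jensen's equation}

\begin{theorem}\label{jensen}
On any convex set $D$, Jensen's equation is stable if and only if affinity
is, and $A_D\leq J_D\leq2A_D$. In particular, Jensen's equation is stable
on $B_X$ exactly when $X$ is a $K$-space, and then $J_D<\infty$ for every
bounded convex $D\subset X$ with nonempty interior.
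\end{theorem}

We derive this from the following decomposition, whose ingredients are
classical. Part (a) is well known, see \cite{nn}. In (b) we use Hyers'
limit \cite{hyers} on intervals and one coordinate at a time, in the manner
of Skof \cite{skof} and Kominek \cite{kom}, and then spread boundedness by
midpoints as Bernstein and Doetsch did \cite{bd}.

\begin{proposition}\label{dec}
Let $f$ be $\e$-Jensen on a convex set $D$.
\begin{itemize}
\item[(a)] If $f$ is bounded on each segment of $D$, it is $2\e$-affine.
\item[(b)] There is an additive function $\alpha$ on the span of $D$ such
that $f-\alpha$ is bounded on each segment of $D$, and so is $2\e$-affine.
\end{itemize}
\end{proposition}

\begin{proof}
For $x,y\in D$, the function
$$
\varphi(t)=f((1-t)x+ty)-(1-t)f(x)-tf(y)
$$
is $\e$-Jensen on $[0,1]$ and vanishes at both endpoints.

(a) Every $t\in[0,1]$ is the midpoint of an endpoint and a point of
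$[0,1]$. So the finite number $M=\sup|\varphi|$ satisfies $M\leq M/2+\e$.

(b) Take $x=0$ and $y=b\in H$, and extend $\varphi$ to $\R$ with period
$1$. A pair $s,t\in[0,1]$ has the same midpoint as the pair $0,s+t$ and as
the pair $1,s+t-1$, and one of these two pairs lies in $[0,1]$. Therefore
$$
|\varphi(s+t)-\varphi(s)-\varphi(t)|\leq4\e,
$$
and by periodicity this holds for all real $s,t$. The terms of index $n$
and $n+1$ of the sequence $2^{-n}\varphi(2^nt)$ thus differ by at most
$2^{1-n}\e$. Its limit $\alpha_b(t)$ is within $4\e$ of $\varphi(t)$, and
is additive by the same inequality. Put
$$
\alpha\Bigl(\sum_{b\in H}t_bb\Bigr)=\sum_{b\in H}\alpha_b(t_b),
\qquad g=f-\alpha.
$$
Then $g$ is $\e$-Jensen and bounded on each $[0,b]$, $b\in H$.

For nonempty $U,W\subset D$, the $\e$-Jensen inequality shows that if $g$
is bounded on two of the sets $U$, $W$, $\frac12(U+W)$, then it is bounded
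on the third. Let $I\subset D$ be a segment, contained in the span $E$ of
$b_1,\dots,b_n\in H$. Applying the rule $n$ times, we see that $g$ is
bounded on the box $\sum_{i=1}^n2^{-i}[0,b_i]$. This box is a
neighbourhood in $E$ of its centre $c$, so finitely many steps
$U\mapsto\frac12(U+\{c\})$ carry $I$ into it. Going back along these steps,
the rule shows that $g$ is bounded on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jensen}]
Let $f$ be $\e$-Jensen and take $\alpha$ as in (b). If an affine $a$ is
within $M$ of the $2\e$-affine function $f-\alpha$, then the Jensen function
$a+\alpha$ is within $M$ of $f$. Conversely, an $\e$-affine function is
$\e$-Jensen and bounded on segments. A Jensen function at finite distance
from it is also bounded on segments, hence affine by (a) with $\e=0$. The
last assertion now follows from Theorem~\ref{main} and
Corollary~\ref{body}.
\end{proof}

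Theorems~\ref{unif} and~\ref{jensen} contain
\cite[Theorems~3 and~4]{ccp}, without the thickness hypothesis made there.
As for numerical values, \cite{ccp} uses the bounds $\kappa_X\leq37$ for
Hilbert spaces and $\kappa_X\leq200$ for
$\mathcal L_{\infty,1}$-spaces. With the same input we get
$A_{B_X}\leq76$ and $A_{B_X}\leq402$, in place of $224$ and $1202$, and
twice these numbers for $J_{B_X}$.

\section{Convexity is never stable in infinite dimensions}

A function is \emph{$1$-convex} if
$f(tx+(1-t)y)\leq tf(x)+(1-t)f(y)+1$ for all $x,y$ and $0\leq t\leq 1$. We
start from the function $-\log_2\|\cdot\|$, which \cite{ccp} adapts from
Cholewa and Kominek. The idea of pasting by a supremum is also from
\cite{ccp}, and related Lipschitz examples on a whole normed space are in
\cite[Corollary~3.6]{dhr}. Hamel coordinates make the shape of the domain
irrelevant.

\begin{proposition}
Every infinite dimensional convex set $D$ carries a $1$-convex function
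whose uniform distance to each convex function is infinite.
\end{proposition}

\begin{proof}
Let $\lambda(y)=-\log_2\|y\|_\infty$ on the simplex $\Delta_n$ of
probability vectors in $\R^n$. If $w=ty+(1-t)z$ with $y,z\in\Delta_n$ and
$0<t<1$, then
$$
\lambda(w)\leq\lambda(y)-\log_2t,\qquad
\lambda(w)\leq\lambda(z)-\log_2(1-t).
$$
Averaging with weights $t$ and $1-t$ shows that $\lambda$ is $1$-convex. It
is also $2n$-Lipschitz, since $\|y\|_\infty\geq1/n$. Hence
$$
\lambda_n(x)=\min_{y\in\Delta_n}\bigl(\lambda(y)+2n\|x-y\|_\infty\bigr)
$$
extends $\lambda$ to $\R^n$, and taking convex combinations of minimizers
shows that $\lambda_n$ is $1$-convex. The function
$\psi_n(x)=\lambda_n(x)-\lambda_n(0)(1-\sum_ix_i)$ is another $1$-convex
extension, and $\psi_n(0)=0$.

Choose disjoint sets $H_n\subset H$ with $|H_n|=n$, and let
$x^{(n)}\in\R^n$ list the coordinates of $x\in D$ along $H_n$. Only
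finitely many $x^{(n)}$ are nonzero, so $f(x)=\sup_n\psi_n(x^{(n)})$ is
finite and $1$-convex. It vanishes on $H_n$ and equals $\log_2n$ at the
barycentre of $H_n$. Its distance to any convex function is therefore at
least $\frac12\log_2n$, for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} F. Bernstein and G. Doetsch, \emph{Zur Theorie der konvexen
Funktionen}, Math. Ann. 76 (1915), 514--526.

\bibitem{bk} Y. A. Brudnyi and N. J. Kalton, \emph{Polynomial approximation
on convex subsets of $\R^n$}, Constr. Approx. 16 (2000), 161--199;
arXiv:math/9910160.

\bibitem{cabe} F. Cabello S\'anchez, \emph{Nearly convex functions,
perturbations of norms and $K$-spaces}, Proc. Amer. Math. Soc. 129 (2001),
753--758.

\bibitem{sing} F. Cabello S\'anchez, \emph{The singular case in the
stability of additive functions}, J. Math. Anal. Appl. 268 (2002),
498--516.

\bibitem{cc} F. Cabello S\'anchez and J. M. F. Castillo, \emph{Stability
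constants and the homology of quasi-Banach spaces}, arXiv:1307.4382.

\bibitem{ccp} F. Cabello S\'anchez, J. M. F. Castillo and P. L. Papini,
\emph{Seven views on approximate convexity and the geometry of $K$-spaces},
arXiv:math/0505291.

\bibitem{dhr} S. J. Dilworth, R. Howard and J. W. Roberts, \emph{On the size
of approximately convex sets in normed spaces}, arXiv:math/9908086.

\bibitem{hyers} D. H. Hyers, \emph{On the stability of the linear functional
equation}, Proc. Nat. Acad. Sci. U.S.A. 27 (1941), 222--224.

\bibitem{kalt} N. J. Kalton, \emph{The three space problem for locally
bounded $F$-spaces}, Compositio Math. 37 (1978), 243--276.

\bibitem{kom} Z. Kominek, \emph{On a local stability of the Jensen
functional equation}, Demonstratio Math. 22 (1989), 499--507.

\bibitem{lacz} M. Laczkovich, \emph{The local stability of convexity,
affinity and of the Jensen equation}, Aequationes Math. 58 (1999),
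135--142.

\bibitem{lp} M. Laczkovich and R. Paulin, \emph{Stability constants in
linear spaces}, Constr. Approx. 34 (2011), 89--106.

\bibitem{nn} C. T. Ng and K. Nikodem, \emph{On approximately convex
functions}, Proc. Amer. Math. Soc. 118 (1993), 103--108.

\bibitem{skof} F. Skof, \emph{Sull'approssimazione delle applicazioni
localmente $\delta$-additive}, Atti Accad. Sci. Torino 117 (1983),
377--389.

\end{thebibliography}

\end{document}
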